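\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cD}{{\mathcal D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[Exceptional collections and motives without Riemann--Roch]{Exceptional collections and Lefschetz motives\\ without Riemann--Roch}
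\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14A20, 14C15, 14F08}
\keywords{Exceptional collections, Chow motives, Deligne--Mumford stacks}

\begin{abstract}
We give a short proof of the theorem of Marcolli and Tabuada that the rational Chow motive of a smooth and proper Deligne--Mumford stack with a full exceptional collection is a direct sum of powers of the Lefschetz motive. It uses no noncommutative motives, no Grothendieck--Riemann--Roch theorem, no Chern character isomorphism and no generation theorem for products. It also corrects the original statement: the number of summands is at most the length of the collection, with equality exactly for algebraic spaces. For a projective variety of dimension $d$, the same argument works as soon as $(d-1)!$ is inverted.
\end{abstract}

\maketitle

\section*{Introduction}

A full exceptional collection builds the derived category $\cD^b(\cX)$ of a smooth and proper Deligne--Mumford (=DM) stack $\cX$ out of copies of the derived category of a point. Marcolli and Tabuada \cite[Thm.~1.3]{MT} assert that the Chow motive $M(\cX)_\bbQ$ is then a direct sum of powers of the Lefschetz motive, one for each object of the collection.

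Their proof, like the later proofs for varieties, rests on the comparison of $K$-theory with Chow groups given by the Grothendieck--Riemann--Roch theorem and the Chern character isomorphism. For stacks the latter is no longer an isomorphism. This suggests two questions:

\smallbreak
{\bf Question A:} {\em Can the motivic decomposition be obtained without this comparison?}

\smallbreak
{\bf Question B:} {\em For which stacks is the number of summands really the length of the collection?}

\smallbreak
We answer both. The main point is that the Chern character of the diagonal need not be computed. Its support forces it to be the class of the diagonal times some factor, and it suffices to know that this factor is invertible.

\section{Statement of results}\label{sec:statements}

Let $k$ be a perfect field. We write $A^\ast(-)$ for the rational Chow ring and $\bL$ for the Lefschetz motive. As in \cite{MT}, the motive $M(\cX)_\bbQ$ is the one of Behrend--Manin, so that $A^l(\cX)=\Hom(\bL^{\otimes l},M(\cX)_\bbQ)$; see \S\ref{sub:motives}.

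\begin{theorem}\label{thm:main}
Let $\cX$ be a smooth and proper DM stack over $k$, and let $(E_1,\ldots,E_m)$ be a full exceptional collection in $\cD^b(\cX)$. Put $r:=\dim_\bbQ A^\ast(\cX)$.
\begin{itemize}
\item[(i)] We have $r\leq m$, and the canonical morphism
\begin{equation}\label{eq:canonical}
\bigoplus_{l=0}^{\dim\cX}A^l(\cX)\otimes_\bbQ\bL^{\otimes l}\too M(\cX)_\bbQ
\end{equation}
is an isomorphism. Thus $M(\cX)_\bbQ\simeq\bL^{\otimes l_1}\oplus\cdots\oplus\bL^{\otimes l_r}$ for integers $l_j\in\{0,\ldots,\dim\cX\}$, which are unique up to permutation.
\item[(ii)] If $\cX$ is an algebraic space, for example a variety, then $r=m$.
\end{itemize}
\end{theorem}

The stack is not assumed to be tame, to be a global quotient, or to have a projective coarse space.

In \cite[Thm.~1.3]{MT} the number of summands is stated to be $m$ for every $\cX$. That is false already for $B(\bbZ/2)$; see \S\ref{sec:examples}. The next result, which is not used in the proof of the theorem, completes the answer to Question B.

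\begin{proposition}\label{prop:sharp}
In the situation of Theorem~\ref{thm:main}, if $\cX$ is not an algebraic space then $r<m$.
\end{proposition}

Hence Theorem~\ref{thm:main} proves the original statement in every case where it is true, and corrects the number of summands in all the others. The cohomological consequences drawn in \cite{MT} need only $r\leq m$.

Here is the proof in outline, for a projective variety. Taking $m$ cones gives $[\cO_\Delta]=\sum_{i=1}^m[E_i\boxtimes F_i]$ for certain objects $F_i$. The class $\ch(\cO_\Delta)$ vanishes away from the diagonal, so it equals $\Delta_\ast(t)$ for some $t$. Restriction to one fibre shows that $t$ is a unit. Therefore
$$
[\Delta]=\sum_{i=1}^m\big(t^{-1}\ch(E_i)\big)\times\ch(F_i)\,.
$$
This identity gives both the decomposition and the bound $r\leq m$. The opposite bound is d\'evissage of coherent sheaves. For a stack, one takes the Chern characters on a projective cover and pushes them down.

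\begin{remark}[Earlier work]
For projective varieties there are other proofs by Gorchinskiy--Orlov \cite{GO}, Galkin--Katzarkov--Mellit--Shinder \cite[Prop.~2.1]{GKMS} and Vial \cite[\S2]{Vial}. See \cite[\S3]{Gor} for the history and for the role of the Chern character isomorphism. The simplest proof known to us, and the closest to ours, is that of \cite{GKMS}, which treats complex varieties and builds on Orlov \cite{Orlov}. We take from it the plan of passing from a decomposition of $[\cO_\Delta]$ to one of $[\Delta]$, an idea that goes back to \cite{Beilinson,ES}. That proof depends on three theorems, none of which is used here:
\begin{itemize}
\item[(a)] {\em Fullness of the collection $(E_i\boxtimes E_j)$ on the product.} We mutate the single object $\cO_\Delta$ instead.
\item[(b)] {\em Grothendieck--Riemann--Roch for the diagonal.} We compute only the degree of the Chern character of a point. No Todd class appears, nor any characteristic class on a stack.
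\item[(c)] {\em The isomorphism $K_0(X)_\bbQ\simeq A^\ast(X)$, implicit in the count of the summands.} We read $r\leq m$ off the identity above.
\end{itemize}
This is why one argument covers varieties and stacks. Several of our tools are familiar. Decompositions of $\cO_\Delta$ as in Lemma~\ref{lem:cones} are well known under additional hypotheses; see \cite[\S3]{Canonaco} and \cite{Kuznetsov}. Locating Chern classes by their support is classical. The retract argument in Lemma~\ref{lem:finite} is the usual proof that thick tensor ideals are closed under duals. The projective cover is the one by which To\"en \cite[Thm.~2.1]{Toen} makes $M(\cX)_\bbQ$ a Chow motive in the first place.
\end{remark}

Avoiding the Todd class also reduces the denominators.

\begin{proposition}\label{prop:coefficients}
Let $X$ be a connected smooth projective variety of dimension $d\geq1$ with a full exceptional collection of length $m$. Then its Chow motive with coefficients in $\bbZ[1/(d-1)!]$ is a direct sum of $m$ powers of $\bL$.
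\end{proposition}

Bernardara and Tabuada \cite{BT} obtain this after inverting $(2d)!$. No denominators are needed for surfaces \cite{Vial} or for threefolds in characteristic $\neq2$ \cite{Gor}. According to the recent preprint \cite[Cor.~1.8]{LZZ}, they cannot be avoided altogether when $d\geq4$.

\section{Examples with fewer summands}\label{sec:examples}

In this section $k=\bbC$. The rational Chow groups of a DM stack are those of its coarse space \cite[Prop.~6.1]{Vistoli}. Moreover, if $M(\cX)_\bbQ$ is a sum of powers of $\bL$, then the number of summands must be $r=\dim_\bbQ A^\ast(\cX)$.

\subsection*{Classifying stacks}
The two characters of $\bbZ/2$ form a full exceptional collection on $B(\bbZ/2)$. The coarse space is a point, so $m=2$ and $r=1$. In particular, the comparison diagram of \cite[\S5]{MT} does not extend from varieties to stacks.

\subsection*{Weighted projective lines}
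The stack $\bbP(1,2)$ has trivial generic stabilizer and carries the full exceptional collection $(\cO,\cO(1),\cO(2))$; see \cite{GL}. Its coarse space is $\bbP^1$, so $m=3$ and $r=2$.

\section{Preliminaries}

\subsection{Notations}
In this section $\cX$ is a connected smooth and proper DM stack of dimension $d$. Its diagonal $\Delta:\cX\to\cX\times\cX$ is a finite morphism, and we put $\cO_\Delta:=\Delta_\ast\cO_\cX$. The projections of a product to its first and second factors are always called $p$ and $q$.

\subsection{Derived categories}
We regard the objects of $\cD^b(\cX)$ as complexes with bounded coherent cohomology, and all functors are derived. By smoothness every object $E$ is perfect, so it has a dual $E^\vee$. We write $E\boxtimes F:=p^\ast E\otimes q^\ast F$ and $\Hom^\ast(E,F):=\bigoplus_n\Hom(E,F[n])$. The sequence $(E_1,\ldots,E_m)$ is a {\em full exceptional collection} if $\Hom^\ast(E_i,E_i)=k$, if $\Hom^\ast(E_j,E_i)=0$ for $j>i$, and if the $E_i$ generate $\cD^b(\cX)$ under shifts and cones.

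\subsection{Chow motives}\label{sub:motives}
We use Vistoli's rational Chow groups \cite{Vistoli}, with their proper push-forwards, products and projection formula. Since $A^0(\cX)=\bbQ$ and $A^l(\cX)=0$ for $l>d$, a class with nonzero component in $A^0(\cX)$ is invertible. The motives of \cite[\S8]{BM} form a category equivalent to that of Chow motives \cite[Thm.~2.1]{Toen}. By construction,
$$
\Hom(\bL^{\otimes l},M(\cX)_\bbQ)=A^l(\cX)\,,\qquad\Hom(M(\cX)_\bbQ,\bL^{\otimes l})=A^{d-l}(\cX)\,,
$$
and $\End(M(\cX)_\bbQ)=A^d(\cX\times\cX)$, with identity $\Delta_\ast(1)$. We let correspondences act from the second factor to the first. Then $a\circ b=a\times b$ for $a\in A^l(\cX)$ and $b\in A^{d-l}(\cX)$.

\subsection{Chern characters}\label{sub:chern}
Let $Y$ be a connected smooth projective variety of dimension $d$. We use three basic facts from \cite[\S1.8, \S3.2, \S10.2]{Fulton}.
\begin{itemize}
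\item The Chern character $\ch:K_0(Y)\to A^\ast(Y)$ is a ring homomorphism that commutes with pull-back.
\item {\em Localization:} a cycle class that vanishes on an open subset is pushed forward from the complement.
\item {\em Conservation of number:} for $\gamma\in A^d(Y\times Y)$ we have $p_\ast\gamma=n[Y]$, where $n$ is the degree of $\gamma$ on any geometric fibre of $p$.
\end{itemize}

\subsection{Projective covers}\label{sub:cover}
There is a finite surjection from a scheme to $\cX$ \cite[Thm.~16.6]{LMB}, and every integral proper $k$-scheme has a smooth projective alteration \cite[Thm.~4.1]{deJong}. We may therefore fix a surjection
$$f:Y\too\cX$$
from a connected smooth projective variety of dimension $d$. It is finite and flat over a dense open substack $\cU\subset\cX$. When $\cX$ is a projective variety, take $f=\id$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

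Each $E_i$ is indecomposable, so it lives on one connected component of $\cX$. Those on a given component form a full exceptional collection there. We may thus assume that $\cX$ is connected, of dimension $d$.

The first lemma is only needed for wild stacks. In all other cases it is the usual finiteness of coherent cohomology.

\begin{lemma}\label{lem:finite}
The space $\Hom^\ast(E,F)$ is finite dimensional for all $E,F\in\cD^b(\cX)$.
\end{lemma}

\begin{proof}
Call $E$ {\em small} if $H^\ast(\cX,E\otimes F)$ is finite dimensional for every $F$. Since $E$ is a retract of $E\otimes E^\vee\otimes E$, it is small whenever $E^\vee$ is. Suppose that $E_j$ is small for all $j>i$. Then $H^\ast(\cX,E_i^\vee\otimes E_j)$ is finite dimensional for $j>i$ by assumption, and for $j\leq i$ by exceptionality. By fullness $E_i^\vee$ is small, hence so is $E_i$. By descending induction all the $E_i$ are small, and therefore so is every object.
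\end{proof}

\begin{lemma}\label{lem:cones}
There are $F_1,\ldots,F_m\in\cD^b(\cX)$ such that $[\cO_\Delta]=\sum_{i=1}^m[E_i\boxtimes F_i]$ in the Grothendieck group of $\cD^b(\cX\times\cX)$.
\end{lemma}

\begin{proof}
For $E\in\cD^b(\cX)$ let $\Phi_E:=q_\ast(p^\ast E^\vee\otimes-)$, the right adjoint of $E\boxtimes-$. The projection formula and flat base change give
$$
\Phi_E(\cO_\Delta)\simeq E^\vee\,,\qquad\Phi_E(E'\boxtimes F)\simeq\Hom^\ast(E,E')\otimes_kF\,.
$$
Starting from $G_m:=\cO_\Delta$, define $F_i:=\Phi_{E_i}(G_i)$ and let $G_{i-1}$ be the cone of the counit:
$$
E_i\boxtimes F_i\too G_i\too G_{i-1}\qquad(i=m,\ldots,1)\,.
$$
Each $G_i$ is built from $\cO_\Delta$ and exterior products, so $F_i\in\cD^b(\cX)$ by Lemma~\ref{lem:finite}. It remains to show that $G_0=0$.

The functor $\Phi_{E_i}$ turns the counit into an isomorphism, because $\Hom^\ast(E_i,E_i)=k$. For $j>i$, the functor $\Phi_{E_j}$ kills $E_i\boxtimes F_i$. By descending induction, $\Phi_{E_j}(G_{i-1})=0$ for all $j\geq i$. By fullness, $\Phi_E(G_0)=0$ for every $E$.

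Now let $x:\Spec(k')\to\cX$ be a point with $k'/k$ finite, and take $E:=(x_\ast\cO)^\vee$. Then $\Phi_E(G_0)$ is the direct image of $(x\times\id)^\ast G_0$ under the finite map $\cX_{k'}\to\cX$. So $(x\times\id)^\ast G_0=0$ for all such $x$, and $G_0=0$ by Nakayama's lemma.
\end{proof}

Let $f:Y\to\cX$ and $\cU$ be as in \S\ref{sub:cover}, and put $g:=f\times f$.

\begin{lemma}\label{lem:unit}
We have $g_\ast\ch(g^\ast\cO_\Delta)=\Delta_\ast(t)$ for an invertible $t\in A^\ast(\cX)$.
\end{lemma}

\begin{proof}
The class $\gamma:=\ch(g^\ast\cO_\Delta)$ vanishes outside the image of the finite map $Y\times_\cX Y\to Y\times Y$. By localization, and since the coefficients are rational, it is pushed forward from $Y\times_\cX Y$. The map $Y\times_\cX Y\to\cX\times\cX$ factors through $\Delta$. Hence $g_\ast\gamma=\Delta_\ast(t)$ for some $t$, and applying $p_\ast$ gives $t=f_\ast p_\ast\gamma$.

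Since $f_\ast[Y]$ is a positive multiple of $[\cX]$, it suffices by conservation of number to find a geometric fibre of $p$ on which $\gamma$ has nonzero degree. Put $V:=f^{-1}(\cU)$. Over $V\times Y$ the complex $g^\ast\cO_\Delta$ is supported in $V\times V$, where $g$ is flat. So on $V\times Y$ it is the direct image of the structure sheaf of $V\times_\cU V$, which is finite, flat and surjective over $V$. Its restriction to a geometric fibre over $V$ is thus a nonzero sheaf $P$ of finite length. We conclude by the formula
\begin{equation}\label{eq:point}
\deg\ch_d(P)=\length(P)\,.
\end{equation}

To check \eqref{eq:point} we may work on a connected smooth projective variety over an algebraically closed field. The sheaves $\cO_y$ of its closed points are the fibres of the structure sheaf of its diagonal, so $\nu:=\deg\ch_d(\cO_y)$ does not depend on $y$. Hence $\deg\ch_d(P)=\nu\cdot\length(P)$ for every $P$ of finite length. Take for $P$ the structure sheaf of a finite intersection of $d$ hyperplane sections, each of class $h$. The Koszul complex gives $\ch(P)=(1-e^{-h})^d=h^d$, which has degree $\length(P)>0$. So $\nu=1$.
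\end{proof}

\subsection*{Proof of item (i)}
Apply $g_\ast\ch(g^\ast-)$ to Lemma~\ref{lem:cones} and multiply by $p^\ast(t^{-1})$. By Lemma~\ref{lem:unit} and the projection formula,
\begin{equation}\label{eq:diagonal}
\Delta_\ast(1)=\sum_{i=1}^ma_i\times b_i\,,\qquad a_i:=t^{-1}f_\ast\ch(f^\ast E_i)\,,\quad b_i:=f_\ast\ch(f^\ast F_i)\,.
\end{equation}
Letting both sides act on $\alpha\in A^\ast(\cX)$ gives $\alpha=\sum_i\deg(b_i\alpha)\,a_i$. So the $a_i$ span $A^\ast(\cX)$, and $r\leq m$.

Write $a_i^l$ and $b_i^l$ for the components in $A^l(\cX)$. The codimension $d$ part of \eqref{eq:diagonal} reads $\id=\sum_{i,l}a_i^l\circ b_i^{d-l}$. It exhibits $M(\cX)_\bbQ$ as a retract of $\bigoplus_{l=0}^d(\bL^{\otimes l})^{\oplus m}$. Now $\Hom(\bL^{\otimes l},\bL^{\otimes l'})$ is $\bbQ$ for $l=l'$ and zero otherwise. The finite sums of powers of $\bL$ therefore form a category equivalent to that of finite dimensional graded vector spaces, in which idempotents split. Hence $M(\cX)_\bbQ$ is such a sum, with exponents in $\{0,\ldots,d\}$. For any such sum $N$ the evaluation map $\bigoplus_l\Hom(\bL^{\otimes l},N)\otimes\bL^{\otimes l}\to N$ is an isomorphism. For $N=M(\cX)_\bbQ$ this map is \eqref{eq:canonical}. \qed

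\subsection*{Proof of item (ii)}
The matrix $(\chi(E_i,E_j))$ is unitriangular, so $K_0(\cX)_\bbQ$ has dimension $m$. Let $N_j\subset K_0(\cX)_\bbQ$ be spanned by the sheaves with support of dimension $\leq j$. The assignment $[Z]\mapsto[\cO_Z]$ defines surjections
$$A^{d-j}(\cX)\too N_j/N_{j-1}\,.$$
Summing over $j$ gives $r\geq m$, as required.

These surjections are standard for schemes \cite[Ex.~15.1.5]{Fulton}. We recall the argument, which applies equally to algebraic spaces. By d\'evissage, a coherent sheaf on a noetherian algebraic space has a finite filtration whose quotients are ideal sheaves on integral closed subspaces \cite{Stacks}. So the assignment sends the $j$-cycle of a sheaf with support of dimension $\leq j$ to the class of that sheaf, and is surjective. Next let $\varphi\neq0$ be a rational function on an integral closed subspace $W$ of dimension $j+1$, and put $I:=\cO_W\cap\varphi^{-1}\cO_W$. The cokernels of the two injections $1,\varphi:I\to\cO_W$ have the same class, and their $j$-cycles differ by $\mathrm{div}(\varphi)$. So the assignment respects rational equivalence. \qed

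\section{Proof of Proposition~\ref{prop:sharp}}

We may assume that $\cX$ is connected. Suppose that $r=m$. Then the classes $a_i$ of \eqref{eq:diagonal} are linearly independent, hence so are the $\ch(f^\ast E_i)$. The ring homomorphism $\ch\circ f^\ast:K_0(\cX)\to A^\ast(Y)$ is therefore injective, and every class of rank zero in $K_0(\cX)$ is nilpotent.

If $\cX$ is not an algebraic space, some $x\in\cX(\overline k)$ has an automorphism $\sigma$ of prime order $\ell$. Any such pair defines a finite morphism $\iota:B(\bbZ/\ell)_{k'}\to\cX$ for some finite extension $k'/k$. By Lemma~\ref{lem:finite} the space $H^\ast(\bbZ/\ell,k')=H^\ast(\cX,\iota_\ast\cO)$ is finite dimensional, so $\ell$ is invertible in $k$. The representation ring of $\langle\sigma\rangle$ over $\overline k$ is then $\bbZ[s]/(s^\ell-1)$. This ring is reduced, so classes of rank zero restrict to zero in it. Consequently:
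\begin{itemize}
\item[$(\ast)$] if $E\in\cD^b(\cX)$ is a vector bundle near $x$, then $\sigma$ acts trivially on its fibre at $x$.
\end{itemize}

Apply $(\ast)$ to the cotangent bundle. The action of $\sigma$ on the complete local ring $(R,\mathfrak m)$ of $\cX$ at $x$ is then trivial on $\mathfrak m/\mathfrak m^2$. Since $\ell$ is invertible, it is trivial on $R$. So $\sigma$ extends to an automorphism of the flat morphism $\Spec(R)\to\cX$. The inertia stack is finite and unramified over $\cX$, so the complement of its unit section is open and closed. The image of this complement is closed in $\cX$, and we have just seen that it contains the generic point. Thus every point has a nontrivial automorphism, and we may choose the pair $(x,\sigma)$ with $x$ in $\cU$.

Over $\cU$ the complex $f_\ast\cO_Y$ is a vector bundle. Its fibre at $x$ is the coordinate ring of the nonempty finite scheme $\Spec(\overline k)\times_\cX Y$. Since $Y$ is a scheme, $\sigma$ permutes the points of this finite scheme freely. This contradicts $(\ast)$. \qed

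\section{Proof of Proposition~\ref{prop:coefficients}}

Here we use integral Chow groups. By localization, $c_j(\cO_\Delta)=0$ for $0<j<d$, and $c_d(\cO_\Delta)=n[\Delta]$ for an integer $n$. Newton's identities then give, rationally,
$$\ch_d(\cO_\Delta)=\frac{(-1)^{d-1}n}{(d-1)!}\,[\Delta]\,.$$
Restricting to a geometric fibre and using \eqref{eq:point}, we find $n=\pm(d-1)!$.

The sums of exterior products form a graded subring of $CH^\ast(X\times X)$. It contains the Chern classes of $E\boxtimes F$ for all vector bundles $E$ and $F$, because these are integral polynomials in the Chern classes of $p^\ast E$ and $q^\ast F$. Vector bundles generate $K_0(X)$, so by Lemma~\ref{lem:cones} and the Whitney formula the subring contains $c_d(\cO_\Delta)=\pm(d-1)!\,[\Delta]$.

Put $\Lambda:=\bbZ[1/(d-1)!]$. As in the proof of Theorem~\ref{thm:main}(i), the motive $M(X)_\Lambda$ is a retract of a finite sum of powers of $\bL$. Finitely generated projective $\Lambda$-modules are free, so it is itself such a sum. Extending coefficients to $\bbQ$ and applying Theorem~\ref{thm:main}(ii) shows that there are $m$ summands. \qed

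\begin{thebibliography}{99}

\bibitem{BM} K.~Behrend and Yu.~Manin, {\em Stacks of stable maps and Gromov--Witten invariants}. Duke Math. J. {\bf 85} (1996).

\bibitem{Beilinson} A.~Beilinson, {\em Coherent sheaves on $\bbP^n$ and problems in linear algebra}. Funktsional. Anal. i Prilozhen. {\bf 12} (1978).

\bibitem{BT} M.~Bernardara and G.~Tabuada, {\em Relations between the Chow motive and the noncommutative motive of a smooth projective variety}. J. Pure Appl. Algebra {\bf 219} (2015). arXiv:1303.3172.

\bibitem{Canonaco} A.~Canonaco, {\em Exceptional sequences and derived autoequivalences}. arXiv:0801.0173.

\bibitem{ES} G.~Ellingsrud and S.~A.~Str{\o}mme, {\em Towards the Chow ring of the Hilbert scheme of $\bbP^2$}. J. Reine Angew. Math. {\bf 441} (1993).

\bibitem{Fulton} W.~Fulton, {\em Intersection theory}. Second edition, Springer, 1998.

\bibitem{GKMS} S.~Galkin, L.~Katzarkov, A.~Mellit and E.~Shinder, {\em Minifolds and phantoms}. arXiv:1305.4549.

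\bibitem{GL} W.~Geigle and H.~Lenzing, {\em A class of weighted projective curves arising in representation theory of finite dimensional algebras}. Lecture Notes in Math. {\bf 1273}, Springer, 1987.

\bibitem{Gor} S.~Gorchinskiy, {\em Integral Chow motives of threefolds with $K$-motives of unit type}. arXiv:1703.06977.

\bibitem{GO} S.~Gorchinskiy and D.~Orlov, {\em Geometric phantom categories}. Publ. Math. IH\'ES {\bf 117} (2013).

\bibitem{deJong} A.~J.~de Jong, {\em Smoothness, semi-stability and alterations}. Publ. Math. IH\'ES {\bf 83} (1996).

\bibitem{Kuznetsov} A.~Kuznetsov, {\em Base change for semiorthogonal decompositions}. Compos. Math. {\bf 147} (2011).

\bibitem{LMB} G.~Laumon and L.~Moret-Bailly, {\em Champs alg\'ebriques}. Springer, 2000.

\bibitem{LZZ} X.~Lin, N.~Zhang and S.~Zhang, {\em Stably irrational varieties with full exceptional collections}. arXiv:2612.20802.

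\bibitem{MT} M.~Marcolli and G.~Tabuada, {\em From exceptional collections to motivic decompositions via noncommutative motives}. J. Reine Angew. Math. {\bf 701} (2015). Cited in the version arXiv:1202.6297.

\bibitem{Orlov} D.~Orlov, {\em Derived categories of coherent sheaves and motives}. Russian Math. Surveys {\bf 60} (2005).

\bibitem{Stacks} {\em The Stacks Project}, chapter ``Cohomology of Algebraic Spaces'', section ``Devissage of coherent sheaves''.

\bibitem{Toen} B.~To\"en, {\em On motives for Deligne--Mumford stacks}. Int. Math. Res. Not. (2000). arXiv:math/0006160.

\bibitem{Vial} C.~Vial, {\em Exceptional collections, and the N\'eron--Severi lattice for surfaces}. Adv. Math. {\bf 305} (2017). arXiv:1504.01776.

\bibitem{Vistoli} A.~Vistoli, {\em Intersection theory on algebraic stacks and on their moduli spaces}. Invent. Math. {\bf 97} (1989).

\end{thebibliography}

\end{document}
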